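# A short proof of the Fromm–Imkeller theorem on the utility maximization FBSDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fromm and Imkeller proved that the coupled quadratic forward–backward SDE of utility maximization on the real line has a unique solution with bounded control, and a global weakly regular decoupling field. We give a short, self-contained proof of both assertions. Taking the logarithm of marginal utility turns the system into the one for exponential utility, with a new terminal function. The estimates needed for global solvability then follow from a change of measure and the Itô isometry. For existence and uniqueness, the proof also removes the hypothesis $(\ln(-U''))''\le 0$.

## 1. Introduction

### 1.1 The system

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ under $\mathbb P$, with augmented filtration $(\mathcal F_t)$. Let $\pi_1$ be the projection of $\mathbb R^d$ onto the first $d_1\ge1$ coordinates, and let $\pi_2=\mathrm{id}-\pi_1$. For a utility function $U:\mathbb R\to\mathbb R$ put

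$$a=-\frac{U''}{U'},\qquad q=-\frac{U'''}{U''},\qquad \psi=\frac{q}{2a^2}-\frac1a .$$

We use the following assumptions.

* **(A1)** $U\in C^3$ and $U'>0>U''$. The function $q$ is bounded, and $0<a_0\le a\le a_1$ for constants $a_0,a_1$.
* **(A2)** The functions $\mu,\sigma,\theta$ on $[0,T]\times\mathbb R^N$ take values in $\mathbb R^N$, $\mathbb R^{N\times d}$ and $\pi_1\mathbb R^d$. They are measurable, and Lipschitz in the space variable uniformly in time. The functions $\mu(\cdot,0),\sigma,\theta$ are bounded. The function $H(s,x)$ on $\mathbb R^N\times\mathbb R$ is bounded and Lipschitz, with Lipschitz constant $\ell<1$ in $x$.
* **(A3)** $q$ is Lipschitz and nondecreasing.

Let $S$ solve $dS=\mu(r,S)\,dr+\sigma(r,S)\,dW$ with $S_0=s_0$. Put $B=W+\int_0^\cdot\theta(r,S_r)\,dr$ and $m=\mu-\sigma\theta$. Write $P=X+Y$, and evaluate $m,\sigma,\theta$ at $(r,S_r)$. The system is

$$
\begin{aligned}
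dS&=m\,dr+\sigma\,dB,\\
dX&=\big(\theta/a(P)-\pi_1Z\big)\cdot dB,\\
dY&=Z\cdot dB+f\,dr,\qquad f=|\theta|^2\psi(P)+\tfrac12q(P)|\pi_2Z|^2,\\
Y_T&=H(S_T,X_T).
\end{aligned}\tag{1}
$$

This is the system of [FI, Section 3.2], where $S,\theta,H$ are called $\tilde X,\pi_1\tilde\theta,\tilde H$.

By Girsanov's theorem, $B$ is a Brownian motion under a measure $\mathbb Q\sim\mathbb P$. Since $m$ and $\sigma$ are Lipschitz, $S$ is adapted to $B$, and hence so is $W$. Thus $B$ generates $(\mathcal F_t)$. As in [FI], we now fix $B$ and $\mathbb Q$, and consider (1) also with other initial times and values.

A **solution** consists of continuous adapted processes $S,X,Y$ and an *essentially bounded* progressively measurable control $Z$ satisfying the equations.

A **decoupling field** on $[t_0,t_1]$ is a deterministic function $u(t,s,x)$ that equals the terminal function at $t=t_1$ and has the following property. For every $t\in[t_0,t_1]$ and every $\mathcal F_t$-measurable initial value $(S_t,X_t)$, there is a solution on $[t,t_1]$ with $Y_r=u(r,S_r,X_r)$ a.s. for each $r$. Such a function is a Markovian decoupling field in the sense of [FI].

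We need two more terms from [FI]. Let $L_{\sigma,z}<\infty$ be the Lipschitz constant in $z$ of the full forward diffusion coefficient. For (1) it equals $1$.

* A system satisfies **MLLC** if:
  * its coefficients are deterministic, and Lipschitz in the forward variables, $y$ and $z$ on sets where $z$ is bounded;
  * the drift and the driver are bounded at the origin, and the diffusion coefficient is bounded on $\{z=0\}$;
  * the terminal function has Lipschitz constant less than $1/L_{\sigma,z}$.
* **$I^M_{\max}=[0,T]$** means that there is a *weakly regular* decoupling field on $[0,T]$. This is one that, uniformly in time, is bounded at the origin and has Lipschitz constant less than $1/L_{\sigma,z}$ in the forward variables.

### 1.2 The theorem

**Theorem.** *Assume (A1) and (A2).*

*(a) For every $(s_0,x_0)$, system (1) has exactly one solution on $[0,T]$ with $(S_0,X_0)=(s_0,x_0)$. It has a bounded decoupling field $u$ on $[0,T]$, which is Lipschitz in $(s,x)$ uniformly in $t$.*

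*(b) If (A3) also holds, the Lipschitz constant of $u$ in $x$ is at most*

$$\lambda=1-(1-\ell)a_0/a_1<1.$$

*For small $\varepsilon>0$, system (1) written in the forward variables $(S/\varepsilon,X)$ satisfies MLLC, and $I^M_{\max}=[0,T]$.*

This contains the whole main theorem of Fromm and Imkeller [FI, Theorem 3.2]. Their condition (C2) implies (A2). Their condition (C1) says that

$$U(x)=-\int_x^\infty\!\int_y^\infty e^{-\kappa(z)}\,dz\,dy,\qquad 0<a_0\le\kappa'\le a_1,\qquad 0\le\kappa''\le\text{const}.$$

In that case $q=\kappa'$ and $1/a(x)=\int_0^\infty e^{\kappa(x)-\kappa(x+y)}dy\in[1/a_1,1/a_0]$, so (A1) and (A3) hold.

### 1.3 Previous work and what is new

For exponential utility, the optimization problem reduces to a quadratic BSDE [RE, HIM]. Horst, Hu, Imkeller, Réveillac and Zhang [HHIRZ] derived the coupled system for general $U$. They proved a verification theorem and a uniqueness result, and solved the system in complete markets. Nguyen and Stadje [NS] obtain existence for a related system with price impact by weak compactness.

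The only earlier proof of the Fromm–Imkeller theorem that I know is their own. It rests on the theory of maximal intervals and weak differentiability for decoupling fields [F, FIP]. It differentiates the system with respect to the initial values and inverts the derivative flows. It then studies a quadratic BSDE for $\partial_xu$ and a multidimensional linear BSDE with BMO coefficients for $\partial_su$. A further argument keeps $\partial_xu$ away from $-1$.

The present proof needs none of this. It rests on two observations.

1. A change of the backward variable moves all dependence on $U$ into the terminal function, which remains a strict contraction in $x$ (Section 2).
2. In the new variables, one change of measure makes both the forward and the backward difference of two solutions with the same $S$ into martingales. The Itô isometry then shows that the contraction constant is preserved over any time horizon. The same computation controls the dependence on $S$ (Section 3).

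The proof also gives more than [FI]. Part (a) does not need (A3), so it covers, for example, $U(x)=-e^{-x}-e^{-2x}$, for which $q$ is strictly decreasing. The constant $\lambda$ is explicit and does not depend on $T$ or on the market coefficients.

Several ingredients are known, and are reproved here in the form needed.

* Identity (3) is the logarithmic form of the martingale property of $U'(X+Y)$ in [HHIRZ].
* Lemma 1 is the usual exponential estimate for quadratic BSDEs [Ko]. Lemma 2 is a form of the reverse Hölder inequality [Ka]. Their use after a Girsanov linearization is standard; see [AIR].
* Contraction on short intervals, followed by patching, goes back to [A, D, MWZZ]. Removing a truncation by means of a Lipschitz decoupling field is an idea used in [F, FIP].
* The rescaling by $\varepsilon$ and the use of $\psi'\ge0$ in part (b) are from [FI].

We use only textbook results without proof. Among them is the estimate for two solutions of the Lipschitz SDE for $S$:

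$$\Big\|\sup_{r\ge t}|S_r-\bar S_r|\Big\|_{L^p}\le C_p\|S_t-\bar S_t\|_{L^p},\qquad p\ge2.\tag{2}$$

**Notation.** Expectations are under $\mathbb Q$, and $E_\tau=E[\,\cdot\,|\mathcal F_\tau]$. The norm $\|\cdot\|$ is that of $L^2(\mathbb Q)$ for random variables and of $L^2(dr\otimes\mathbb Q)$ for processes. Matrices carry the Frobenius norm. A bar marks a second solution, and $\Delta X=X-\bar X$, and so on. Constants $C$ depend only on $T$ and the data in (A1) and (A2). A function $\Phi$ is **$(K,k)$-Lipschitz** if

$$|\Phi(s,x)-\Phi(\bar s,\bar x)|\le K|s-\bar s|+k|x-\bar x|.$$

## 2. Reduction to exponential utility

Let $g=-\ln U'$. Then $g'=a$ and $g''=a(a-q)$, so $g$ is a bi-Lipschitz $C^2$ diffeomorphism of $\mathbb R$. Along a solution of (1),

$$dP=(\theta/a+\pi_2Z)\cdot dB+f\,dr.$$

Since $\theta\perp\pi_2Z$, the drift of $g(P)$ is $af+\frac12a(a-q)\big(|\theta|^2/a^2+|\pi_2Z|^2\big)$. The terms containing $q$ cancel, leaving

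$$dg(P)=\big(\theta+a(P)\pi_2Z\big)\cdot dB+\tfrac12\big(|a(P)\pi_2Z|^2-|\theta|^2\big)\,dr.\tag{3}$$

Put $b=(1+\ell)a_1$ and define

$$V=\frac{g(P)}b-X,\qquad \pi_1\zeta=\pi_1Z+\Big(\frac1b-\frac1{a(P)}\Big)\theta,\qquad \pi_2\zeta=\frac{a(P)}b\,\pi_2Z.\tag{4}$$

With the equation for $S$ unchanged, (1) becomes

$$
\begin{aligned}
dX&=(\theta/b-\pi_1\zeta)\cdot dB,\\
dV&=\zeta\cdot dB+\Big(\frac b2|\pi_2\zeta|^2-\frac{|\theta|^2}{2b}\Big)dr,\\
V_T&=F(S_T,X_T),\qquad F(s,x)=\frac{g(x+H(s,x))}{b}-x.
\end{aligned}\tag{5}
$$

This is system (1) for the utility $-e^{-bx}$, with terminal function $F$.

Conversely, given a solution of (5), put $P=g^{-1}(b(X+V))$ and $Y=P-X$, and solve (4) for $Z$. Then (3) holds, and Itô's formula for $g^{-1}$ gives back (1). The control $Z$ is bounded exactly when $\zeta$ is. So **(4) is a bijection between the solutions of (1) and those of (5).**

The difference quotients of $x\mapsto g(x+H(s,x))$ lie in $[(1-\ell)a_0,\,b]$. Hence $F$ is $(C,k)$-Lipschitz, where

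$$k=1-(1-\ell)a_0/b\in[0,1).$$

## 3. Comparing two solutions

In this section, solutions are defined on some interval $[t,T]$, and $S_t,X_t,Y_t$ are deterministic.

For a bounded progressive process $\beta$ on $[t,T]$, let $\rho=\mathcal E(-\int_t^\cdot\beta\cdot dB)$ and $d\mathbb Q^\beta=\rho_T\,d\mathbb Q$. Under $\mathbb Q^\beta$, the process $B^\beta=B+\int_t^\cdot\beta\,dr$ is a Brownian motion. We write $E^\beta$ and $\|\cdot\|_\beta$ for the corresponding expectation and $L^2$ norms.

If $\pi_1\beta=0$, **the equation for $X$ is unchanged when $B$ is replaced by $B^\beta$**, because its integrand lies in $\pi_1\mathbb R^d$.

The next two standard lemmas control the density $\rho_T$.

**Lemma 1.** *Every solution of (1) satisfies $|Y|\le C$ and $E_\tau\int_\tau^T|Z|^2dr\le C$ for all stopping times $\tau\in[t,T]$.*

*Proof.* By (A1) and (A2), $|f|\le c(1+|Z|^2)$ for a constant $c$. Put $\gamma=2c+2$ and $y^*=\|H\|_\infty+cT$. For either sign, the process $M_r=\exp(\gamma(cr\pm Y_r))$ has drift

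$$\gamma M\big(c\pm f+\tfrac\gamma2|Z|^2\big)\ge M|Z|^2.$$

Its local martingale part is a martingale, because $Z$ and $f$ are bounded. Therefore

$$M_\tau+E_\tau\int_\tau^TM|Z|^2dr\le E_\tau M_T\le e^{\gamma y^*}.$$

Using both signs gives $|Y|\le y^*$. Then $M\ge e^{-\gamma y^*}$, so $E_\tau\int_\tau^T|Z|^2dr\le e^{2\gamma y^*}$. ∎

**Lemma 2.** *Let $\beta$ be bounded, with $E_\tau\int_\tau^T|\beta|^2dr\le A$ for all stopping times $\tau\in[t,T]$. Then $E\rho_T^p\le C_A$, where $p>1$ and $C_A$ depend only on $A$.*

*Proof.* For $n\ge0$, let $\tau_n$ be the first time at which $\rho=2^n$, or $\infty$ if there is none. On $\{\tau_n\le T\}$, condition on $\mathcal F_{\tau_n}$ and let $w$ be the conditional probability of $\{\tau_{n+1}\le T\}$.

The positive variable $\xi=\rho_{\tau_{n+1}\wedge T}/\rho_{\tau_n}$ equals $2$ on this event and has conditional mean $1$, so $w<\frac12$. The conditional mean of $\ln\xi$ is at least $-A/2$. Jensen's inequality on the complementary event gives

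$$-\frac A2\le w\ln2+(1-w)\ln\frac{1-2w}{1-w}\le\ln2+\frac12\ln(1-2w).$$

Thus $w\le w_0:=\frac12-\frac18e^{-A}$, and so $\mathbb Q(\rho_T\ge2^n)\le w_0^n$. Any $p>1$ with $2^pw_0<1$ will do. ∎

The main estimate is the following.

**Proposition 3.** *Consider two solutions of (5), and put $\beta=\frac b2\pi_2(\zeta+\bar\zeta)$.*

*(i) If $\Delta S_t=0$, then for every stopping time $\tau\in[t,T]$,*

$$|\Delta V_\tau|^2+(1-k^2)\,E^\beta_\tau\int_\tau^T|\Delta\zeta|^2dr\le k^2|\Delta X_\tau|^2.\tag{6}$$

*(ii) If $\Delta X_t=0$, then $|\Delta V_t|\le K|\Delta S_t|$, where $K$ depends only on $T$ and the data.*

*Proof.* Since $\pi_1\beta=0$ and $\frac b2\Delta(|\pi_2\zeta|^2)=\beta\cdot\Delta\zeta$, we have

$$d\Delta X=(\Delta\theta/b-\pi_1\Delta\zeta)\cdot dB^\beta,\qquad d\Delta V=\Delta\zeta\cdot dB^\beta-\frac{\Delta(|\theta|^2)}{2b}\,dr.$$

All the integrands are bounded.

(i) Here $\Delta S=0$ and $\Delta\theta=0$ throughout. The Itô isometry gives

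$$|\Delta V_\tau|^2+E_\tau^\beta\int_\tau^T|\Delta\zeta|^2dr=E^\beta_\tau|\Delta V_T|^2\le k^2E^\beta_\tau|\Delta X_T|^2\le k^2\Big(|\Delta X_\tau|^2+E^\beta_\tau\int_\tau^T|\Delta\zeta|^2dr\Big).$$

This is (6).

(ii) Put $D=\sup_r|\Delta S_r|$ and $J=(|\Delta V_t|^2+\|\Delta\zeta\|_\beta^2)^{1/2}<\infty$. Both $\theta$ and $|\theta|^2$ are Lipschitz in $s$, so the isometry now gives

$$J\le\|\Delta V_T\|_\beta+C\|D\|_\beta\le k\|\Delta X_T\|_\beta+C\|D\|_\beta\le kJ+C\|D\|_\beta .$$

Hence $|\Delta V_t|\le C\|D\|_\beta$. By (4), $|\beta|\le\frac{a_1}2(|Z|+|\bar Z|)$. Lemmas 1 and 2 therefore give $\|\rho_T\|_{L^p}\le C$, for some $p>1$ depending only on $T$ and the data. By Hölder's inequality and (2),

$$\|D\|_\beta^2=E[\rho_TD^2]\le C|\Delta S_t|^2.\qquad∎$$

## 4. Short intervals

**Lemma 4.** *Let $K,k$ be as above. There is $\delta>0$ with the following property. If $[t_0,t_1]\subset[0,T]$ has length at most $\delta$ and $\Phi$ is $(K,k)$-Lipschitz, then (5) with terminal condition $V_{t_1}=\Phi(S_{t_1},X_{t_1})$ has a decoupling field on $[t_0,t_1]$.*

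*Proof.* Let $R>0$, to be chosen in Step 3. Replace the driver in (5) by

$$f_R=\frac b2\big(|\pi_2\zeta|\wedge R\big)^2-\frac{|\theta|^2}{2b},$$

which is bounded and $bR$-Lipschitz in $\zeta$. Put $k_1=(1+k)/2$, and define $\delta$ by $k+bR\sqrt\delta=k_1$.

*Step 1: contraction.* Fix $t\in[t_0,t_1]$ and a square-integrable $\mathcal F_t$-measurable initial value $(S_t,X_t)$. Given a progressive $\zeta$ on $[t,t_1]$ with $\|\zeta\|<\infty$, define $X$ by the forward equation in (5). Martingale representation gives a unique $\mathcal F_t$-measurable $V_t$ and a unique square-integrable $\hat\zeta$ such that

$$V_t+\int_t^{t_1}\hat\zeta\cdot dB=\Phi(S_{t_1},X_{t_1})-\int_t^{t_1}f_R\,dr,$$

where $f_R$ is evaluated at $\zeta$. For two choices of $(S_t,X_t,\zeta)$, the isometry and (2) give

$$\|\Delta X_{t_1}\|\le\big(\|\Delta X_t\|^2+\|\Delta\zeta\|^2\big)^{1/2}+C\|\Delta S_t\|.$$

The Cauchy–Schwarz inequality and (2) give

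$$\Big\|\int_t^{t_1}\Delta f_R\,dr\Big\|\le bR\sqrt\delta\,\|\Delta\zeta\|+C\|\Delta S_t\|.$$

Consequently,

$$\big(\|\Delta V_t\|^2+\|\Delta\hat\zeta\|^2\big)^{1/2}\le k_1\big(\|\Delta X_t\|^2+\|\Delta\zeta\|^2\big)^{1/2}+C_1\|\Delta S_t\|,\tag{7}$$

where $C_1$ depends only on $T$ and the data, and in particular not on $R$.

For a fixed initial value, (7) shows that $\zeta\mapsto\hat\zeta$ is a contraction. So the truncated system has a unique solution with square-integrable control. Applying (7) to fixed points, and varying $S_t$ and $X_t$ one at a time, gives

$$\|\Delta V_t\|\le K_1\|\Delta S_t\|+k_1\|\Delta X_t\|,\qquad K_1=\frac{C_1}{1-k_1}.\tag{8}$$

*Step 2: the field.* For a constant initial value $(s,x)$, the iterates starting from $\zeta=0$ depend only on the increments of $B$ after $t$. Hence $V_t$ is deterministic; call it $v(t,s,x)$. By (8), $v(t,\cdot)$ is $(K_1,k_1)$-Lipschitz.

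The identity $V_t=v(t,S_t,X_t)$ holds for finitely valued initial values, by pasting solutions. By (8) it extends to all square-integrable ones. Applying it to the restriction of a solution to $[r,t_1]$ gives $V_r=v(r,S_r,X_r)$ a.s. for each $r$.

*Step 3: the truncation is inactive.* Fix $t\le r<r+h\le t_1$. Write $[\xi]=(E_r|\xi|^2)^{1/2}$, and put

$$I_h=\Big[\int_r^{r+h}\zeta\cdot dB\Big]=\Big(E_r\int_r^{r+h}|\zeta_{r'}|^2dr'\Big)^{1/2}.$$

The variable $V_{r+h}-v(r+h,S_r,X_r)$ is the sum of this stochastic integral, an $\mathcal F_r$-measurable term, and a term bounded by $h\|f_R\|_\infty$. The first two are conditionally orthogonal. Step 2 therefore gives

$$
\begin{aligned}
I_h&\le\big[v(r+h,S_{r+h},X_{r+h})-v(r+h,S_r,X_r)\big]+O(h)\\
&\le K_1[S_{r+h}-S_r]+k_1[X_{r+h}-X_r]+O(h)\\
&\le k_1I_h+\big(K_1\|\sigma\|_\infty+\|\theta\|_\infty/b\big)\sqrt h+O(h).
\end{aligned}
$$

Here $O(h)$ is bounded by $C_R(1+|S_r|)h$, with $C_R$ independent of $h$.

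By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $r$ we have $h^{-1}\int_r^{r+h}|\zeta_{r'}|^2dr'\to|\zeta_r|^2$ a.s. The conditional Fatou lemma, along $h=1/n$, then yields

$$|\zeta_r|\le\liminf\frac{I_h}{\sqrt h}\le R_0:=\frac{K_1\|\sigma\|_\infty+\|\theta\|_\infty/b}{1-k_1}.$$

The constant $R_0$ does not depend on $R$. Choose $R=R_0+1$, which also fixes $\delta$. The processes constructed above then solve the untruncated system.

Finally, let $(S_t,X_t)$ be an arbitrary $\mathcal F_t$-measurable initial value. Partition $\Omega$ into countably many sets of $\mathcal F_t$ on which it is bounded, and paste the corresponding solutions. The bound $|\zeta|\le R_0$ and the identity $V_r=v(r,S_r,X_r)$ are preserved. ∎

## 5. Proof of the theorem

### Part (a)

*Existence.* Suppose that (5) has a decoupling field $v$ on $[t_1,T]$. This is trivially true for $t_1=T$. Apply Proposition 3 to the solutions that $v$ provides for constant initial values at time $t_1$. It shows that $v(t_1,\cdot)$ is $(K,k)$-Lipschitz.

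Lemma 4 with $\Phi=v(t_1,\cdot)$ gives a decoupling field on $[(t_1-\delta)^+,t_1]$. Concatenating solutions at $t_1$ extends $v$ to $[(t_1-\delta)^+,T]$. Since $\delta$ is fixed, finitely many steps give a decoupling field on $[0,T]$. By Proposition 3 again, it is $(K,k)$-Lipschitz at every time.

By Section 2,

$$u(t,s,x)=g^{-1}\big(b\,(x+v(t,s,x))\big)-x\tag{9}$$

is a decoupling field for (1). In particular, (1) has a solution on $[0,T]$. The field $u$ is uniformly Lipschitz in $(s,x)$ by (9), and bounded by Lemma 1.

*Uniqueness.* Since $\mathcal F_0$ is trivial, Proposition 3 applies to any two solutions starting from $(s_0,x_0)$. Inequality (6) with $\tau=0$ gives $\Delta V_0=0$ and $\Delta\zeta=0$. So the two solutions coincide.

### Part (b)

*Lower bound on the slope.* By (9), the difference quotients of $x\mapsto x+u(t,s,x)$ are at least $b(1-k)/a_1=1-\lambda>0$. So those of $u$ are at least $-\lambda$.

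*Upper bound on the slope.* Under (A3), the functions $1/a$, $q$ and $\psi$ are bounded and Lipschitz. From $a'=a(a-q)$ we get

$$\psi'=\frac{q'}{2a^2}+\Big(1-\frac qa\Big)^2\ge0\quad\text{a.e.}$$

So $\psi$, like $q$, is nondecreasing.

Take the solutions provided by $u$ that start at time $t$ from $(s,x)$ and $(s,\bar x)$, where $x>\bar x$. Apply (6) at the first zero of $\Delta X$, or at $T$ if there is none. It shows that $\Delta\zeta$ vanishes after that time, and hence so does $\Delta X$. Thus $\Delta X\ge0$ throughout. Since $x+u$ is increasing in $x$, also $\Delta P\ge0$.

The monotonicity of $\psi$ and $q$ now gives

$$\Delta f\ge\tfrac12q(\bar P)\big(|\pi_2Z|^2-|\pi_2\bar Z|^2\big)=\eta\cdot\Delta Z,\qquad \eta=\tfrac12q(\bar P)\,\pi_2(Z+\bar Z).$$

The process $\eta$ is bounded and $\pi_1\eta=0$. So under $\mathbb Q^\eta$, the difference $\Delta Y$ is a submartingale and $\Delta X$ is a martingale. Therefore

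$$u(t,s,x)-u(t,s,\bar x)=\Delta Y_t\le E^\eta\Delta Y_T\le\ell\,E^\eta\Delta X_T=\ell\,(x-\bar x).$$

Since $\ell\le\lambda$, the field $u$ is $(C,\lambda)$-Lipschitz at every time.

*The MLLC statement.* In the forward variables $(S/\varepsilon,X)$, the system has the bounded decoupling field $u(t,\varepsilon s,x)$. Its Euclidean Lipschitz constant is at most $(C^2\varepsilon^2+\lambda^2)^{1/2}$. For small $\varepsilon$ this is less than $1=1/L_{\sigma,z}$.

At $t=T$ this is the MLLC condition on the terminal function. The other MLLC conditions follow from (A2), because $1/a$, $q$ and $\psi$ are bounded and Lipschitz. The rescaled field is weakly regular on $[0,T]$, so $I^M_{\max}=[0,T]$. ∎
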